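\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The threshold for anti-Sidorenko orientations of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented graph is \textit{tournament anti-Sidorenko} if its density in every tournament is at most its limiting density in the random tournament. He, Mani, Nie, Tung and Wei asked which undirected graphs have such an orientation, and constructed graphs with $(\frac12+o(1))n\log_2 n$ edges that have none.

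We solve this problem up to subexponential factors for regular graphs outside a narrow window of degrees. The threshold is at degree $\frac12\log_2 n$, that is, at $\frac14 n\log_2 n$ edges, whatever the structure of the graph. Below it, some orientation exceeds the random density by a factor of at most $2^{n^{1-\delta}}$. Above it, every orientation exceeds the random density by a factor of $n^{\Omega(n)}$ in some tournament. For irregular graphs of subpolynomial degree, the answer is governed by the edges $uv$ with $d(u)+d(v)>\log_2 n$.

We also prove the exact inequality, up to degree $c\log n$, for all graphs of bounded codegree that have many $4$-cycles, or that have bounded even girth and many shortest cycles.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Sidorenko-type inequalities assert that a random structure is extremal for the number of copies of a fixed pattern. In tournaments the random structure can be either the minimizer or the maximizer, and this paper concerns the second possibility.

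A \textit{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$ for all $x,y$. The density of an oriented graph $D$ in $W$ is
\[
t_D(W)=\int\prod_{(u,v)\in E(D)}W(x_u,x_v)\prod_{v\in V(D)}dx_v .
\]
The random tournament corresponds to $W\equiv\frac12$. Following Fox, Himwich, Mani and Zhou \cite{FHMZ}, call $D$ \textit{tournament anti-Sidorenko} (TAS) if
\begin{equation}\label{eq:tas}
t_D(W)\le 2^{-e(D)}
\end{equation}
for every $W$. An upper bound on $t_D$ holds for all tournamentons if and only if it holds for all finite tournaments (see \cite[Section 2]{CL}), so we work with tournamentons throughout. We write $\log$ for the logarithm to base $2$.

Directed paths are TAS by a theorem of Sah, Sawhney and Zhao \cite{SSZ}. Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} showed that a directed cycle is TAS exactly when its length is not divisible by four. It is conjectured in \cite{FHMZ} that every tree has a TAS orientation. He, Mani, Nie, Tung and Wei \cite{HMNTW} proved this for caterpillars, and Chen, Clemen and Noel \cite{CCN} proved it for spiders with three legs. Further TAS paths were found in \cite{CCN} and by Chen and Lin \cite{CL}.

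The tree conjecture is a special case of the following question from \cite[Section 5.2]{HMNTW}.

\begin{problem}\label{prob:main}
Which undirected graphs have a TAS orientation?
\end{problem}

An $n$-vertex TAS digraph has at most $n\log n$ edges, and this is asymptotically attained by special constructions with some vertices of linear degree \cite{FHMZ}. In \cite{HMNTW}, graphs with no TAS orientation are constructed that have $(\frac12+o(1))n\log n$ edges and all degrees $(1+o(1))\log n$. We show that the obstruction appears at half this density, that it appears in every graph of subpolynomial degree, and that on the exponential scale this is the true threshold.

To state this, we measure how badly \eqref{eq:tas} must fail.

\begin{definition}
The \textit{excess} of an undirected graph $G$ is
\[
\exc(G)=\min_D\ \sup_W\ \log\bigl(2^{e(G)}t_D(W)\bigr),
\]
where $D$ ranges over the orientations of $G$ and $W$ over all tournamentons.
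\end{definition}

Thus $0\le\exc(G)\le e(G)$, and $\exc(G)=0$ if and only if $G$ has a TAS orientation.

\begin{theorem}[Threshold]\label{thm:threshold}
Fix $0<\eps<\frac12$, let $n$ be sufficiently large, and let $G$ be any $d$-regular graph on $n$ vertices.
\begin{itemize}
\item[(i)] If $d\le(\frac12-\eps)\log n$, then $\exc(G)\le n^{1-\eps/3}$.
\item[(ii)] If $d\ge(\frac12+\eps)\log n$, then $\exc(G)\ge \eps^2e(G)/300$.
\end{itemize}
\end{theorem}

This follows from a result for arbitrary graphs. For an $n$-vertex graph $G$, let $h_\alpha(G)$ be the number of edges $uv$ with $d(u)+d(v)>\alpha\log n$.

\begin{theorem}[Heavy edges]\label{thm:heavy}
Fix $0<\eps<1$ and let $n$ be sufficiently large. Every $n$-vertex graph $G$ of maximum degree $\Delta\ge1$ satisfies
\[
\frac{\eps^2}{256}\,h_{1+\eps}(G)-7n\log(\Delta\log n)\ \le\ \exc(G)\ \le\ h_{1-\eps}(G)+n^{1-\eps/6}.
\]
\end{theorem}

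When $\Delta=n^{o(1)}$, both error terms are $o(n\log n)$. Up to the window $1\pm\eps$, such a graph therefore has excess $\Omega(n\log n)$ exactly when $\Omega(n\log n)$ of its edges have degree sum above $\log n$. In particular, the bound $n\log n$ of \cite{FHMZ} drops by a factor of four once vertices of polynomial degree are excluded.

\begin{corollary}\label{cor:quarter}
Fix $0<\eps<\frac12$ and let $n$ be sufficiently large. No $n$-vertex graph with at least $(\frac14+\eps)n\log n$ edges and maximum degree at most $n^{\eps^3/2000}$ has a TAS orientation.
\end{corollary}

Our other main result concerns the exact inequality \eqref{eq:tas}. An upper bound on the degrees cannot suffice here, because one small clique can spoil a large graph (Example \ref{ex:clique}). What suffices is a sublinear supply of short even cycles.

\begin{theorem}[Many even cycles]\label{thm:exact}
For every even $g\ge4$ and every $s\ge1$ there are $c>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices such that
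\begin{itemize}
\item[(a)] all degrees are at most $c\log n$, and any two vertices have at most $s$ common neighbors;
\item[(b)] $G$ has at least $n^{1-1/(10g)}$ cycles of length $g$;
\item[(c)] either $g=4$, or $G$ has no cycle of length less than $g$.
\end{itemize}
Then $G$ has a TAS orientation $D$. Moreover, $t_D(W)=2^{-e(D)}$ only if $W=\frac12$ almost everywhere.
\end{theorem}

The last statement says that $D$ forces quasirandomness. By Theorem \ref{thm:threshold}, the degree bound in (a) is optimal up to the value of $c$.

When the maximum degree is bounded by a constant, (a) is automatic. Hence all sufficiently large bounded-degree graphs of the following kinds have TAS orientations:
\begin{itemize}
\item planar triangulations;
\item Cartesian products of two graphs without isolated vertices, such as grids and prisms;
\item vertex-transitive graphs of any fixed even girth.
\end{itemize}
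Also, \textit{every} large bounded-degree graph acquires a TAS orientation after adding $O(n^{39/40})$ edges, since it is enough to plant that many disjoint $4$-cycles.

The discrete tori $C_m^d$ illustrate both sides. There is an $m_0$ such that $C_m^d$ has a TAS orientation for all $m\ge m_0$ and all $d\ge2$. For $3\le m\le15$ and large $d$ it has none, and neither does a hypercube of large dimension.

We do not obtain an exact characterization in Problem \ref{prob:main}, and we do not settle the tree conjecture. The following question also remains open.

\begin{problem}
How large can $c$ be in Theorem \ref{thm:exact}, and can the codegree condition be removed?
\end{problem}

Several ideas in the proofs have precedents. Averaging over all orientations of a graph is used in \cite{FHMZ}. The construction in \cite{HMNTW} colors the vertices so that each pair of colors spans a single edge. We combine this with a random target of the kind used by Kostochka, Sopena and Zhu \cite{KSZ} for oriented colorings. The sampling argument in Section \ref{sec:typical} is a form of Maurey's empirical method. The Cauchy--Schwarz step in Lemma \ref{lem:density} follows Lov\'asz \cite{Lov}, and the edge-by-edge estimate in Lemma \ref{lem:ratio} is the usual counting argument for jumbled graphs (see \cite{CFZ}).

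\subsection{Structure of the paper}
Section \ref{sec:expansion} sets up the polynomial expansion and a spectral estimate for its terms. Section \ref{sec:lower} proves the lower bound in Theorem \ref{thm:heavy}. Section \ref{sec:typical} proves the upper bound and deduces Theorem \ref{thm:threshold} and Corollary \ref{cor:quarter}. Section \ref{sec:local} treats tournamentons close to $\frac12$ and proves Theorem \ref{thm:exact}.

\section{Polynomial expansion and spectral estimates}\label{sec:expansion}

Write $2W=1+B$, so that $B:[0,1]^2\to[-1,1]$ is skew-symmetric, and put
\[
\tau_D(B)=2^{e(D)}t_D(W)=\int\prod_{(u,v)\in E(D)}\bigl(1+B(x_u,x_v)\bigr).
\]
Expanding the product expresses $\tau_D(B)$ as the sum of $t_F(B)$ over all edge subsets $F$ of $D$. Reversing one edge of $F$ changes the sign of $t_F(B)$.

We also regard $B$ as an operator on $L^2[0,1]$. Its eigenvalues $\lambda_i$ are purely imaginary and satisfy $\sum_i|\lambda_i|^2\le1$. For a fixed even $g\ge4$, set
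\[
\lambda=\|B\|_{2\to2},\qquad \beta=\|B\mathbf 1\|_2^2,\qquad \kappa=\sum_i|\lambda_i|^g,\qquad \gamma=\gamma(B)=\beta+\kappa .
\]
Then $\lambda^g\le\gamma$, so $\gamma=0$ only if $B=0$ almost everywhere.

The directed path with two edges has density $-\beta$ in $B$. The directed $g$-cycle has density $\tr B^g=(-1)^{g/2}\kappa$. Hence a $g$-cycle has density $-\kappa$ if it is obtained from the directed one by reversing $j$ edges with $j\equiv g/2+1\pmod 2$. These two densities control all the others.

\begin{lemma}\label{lem:density}
Let $F$ be a connected oriented graph with at least one edge. If $g>4$, assume that the underlying graph of $F$ has no cycle of length less than $g$. Then $|t_F(B)|\le\gamma$.
\end{lemma}

\begin{proof}
If $F$ is a tournament, then exchanging the variables of two vertices negates the integrand, so $t_F(B)=0$.

Suppose next that $g>4$ and $F$ contains a cycle. A shortest cycle is induced and has length $\ell\ge g$. Fix all variables outside it. The remaining integral is $\tr(D_1B\cdots D_\ell B)$ times a factor in $[-1,1]$, where each $D_i$ is multiplication by a function bounded by $1$. H\"older's inequality for Schatten norms bounds this trace in absolute value by $\sum_i|\lambda_i|^\ell\le\kappa$.

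In the remaining cases $F$ has two nonadjacent vertices $u,v$. If $g>4$, then $F$ is a tree and we take both of them to be leaves. Define
\[
\phi_k(y_1,\dots,y_k)=\int\prod_{i=1}^kB(x,y_i)\,dx .
\]
Integrating out $x_u$ and $x_v$ and applying Cauchy--Schwarz gives $|t_F(B)|\le\|\phi_{d(u)}\|_2\|\phi_{d(v)}\|_2$. Now
\[
\|\phi_k\|_2^2=\iint (BB^\top)(x,x')^k\,dx\,dx'.
\]
This equals $\beta$ for $k=1$. For $k\ge2$ it is at most $\iint(BB^\top)(x,x')^2=\sum_i|\lambda_i|^4$, which is $\kappa$ when $g=4$.
\end{proof}

\begin{example}\label{ex:clique}
Let $G$ consist of $K_{10}$ with a path of any length attached at one vertex, and let $D$ be an orientation of $G$. Let $\chi$ be the skew adjacency matrix of the clique. On twenty equal parts indexed by $V(K_{10})\times\{\pm1\}$, put $B((u,a),(v,b))=ab\,\chi(u,v)$. Then $B\mathbf 1=0$, so the path integrates to $1$, and $\tau_D(B)\ge2^{45}/20^{10}>1$. Thus $G$ has no TAS orientation.
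\end{example}

\section{Graphs with no TAS orientation}\label{sec:lower}

Given an orientation of $G$, we construct a step function $B$ and a single assignment of vertices to steps that already has large weight. We single out a set $S$ of vertices. A vertex $v\in S$ with $a$ neighbors outside $S$ is sent to a step of measure about $2^{-a}$, and this cost is repaid by a factor $2$ on each of those $a$ edges. If two vertices of $S$ have together at least $\log n$ such edges, then more than $n$ pairs of steps are available to them. An edge between them can then usually be given a pair of steps of its own, and so it gains a factor $2$ for free.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:heavy}]
Fix an orientation $D$ of $G$. For $S\subseteq V(G)$ and $v\in S$, let $a(v)$ be the number of neighbors of $v$ outside $S$. Call an edge $uv$ \textit{good} if $u,v\in S$ and $a(u)+a(v)\ge\log n$.

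Put each vertex in $S$ independently with probability $\eps/8$. Consider an edge $uv$ with $\sigma:=d(u)+d(v)>(1+\eps)\log n$, and condition on $u,v\in S$. The nonnegative variable $\sigma-2-a(u)-a(v)$ has mean at most $\eps\sigma/8$. So with probability at least $\frac12$,
\[
a(u)+a(v)\ge(1-\eps/4)\sigma-2\ge(1+\eps/2)\log n-2\ge\log n .
\]
We may therefore fix a set $S$ with at least $\eps^2h_{1+\eps}(G)/128$ good edges.

Greedily choose a coloring $\psi:V(G)\to[\Delta^4+1]$ in which distinct vertices at distance at most $4$ receive distinct colors. Let $J=\lceil2\ln n\rceil$ and $R=4J\Delta$. There are two kinds of steps.
\begin{itemize}
\item An \textit{outer step} is a pair $(p,\xi)\in[\Delta^4+1]\times[12\Delta]$. It has weight $1$.
\item An \textit{inner step} is a tuple $(p,k,i,\ell)$ with $p\in[\Delta^4+1]$, $0\le k\le\Delta$, $i\in[2^kJ]$ and $\ell\in[R]$. It has weight $2^{-k}$.
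\end{itemize}
The total weight is
\[
Z=(\Delta^4+1)\bigl(12\Delta+(\Delta+1)JR\bigr)\le40\Delta^6J^2\le(\Delta\log n)^7 .
\]

Now make the following independent uniform choices. Each $w\notin S$ chooses $\xi_w\in[12\Delta]$ and is sent to the outer step $(\psi(w),\xi_w)$. Each $v\in S$ chooses $\ell_v\in[R]$. For each triple $(p,k,i)$ as above, choose a function $\rho_{p,k,i}$ from the outer steps to $\{\pm1\}$.

Say that such a function \textit{fits} $v\in S$ if, for every neighbor $w\notin S$ of $v$, its value at the step of $w$ is $1$ when $v\to w$ and $-1$ when $w\to v$. These neighbors occupy distinct steps, so a random function fits $v$ with probability $2^{-a(v)}$. Send $v$ to the inner step $(\psi(v),a(v),i,\ell_v)$, where $i$ is the least index for which $\rho_{\psi(v),a(v),i}$ fits $v$. No such index exists with probability at most $\exp(-J)\le n^{-2}$.

Say that two distinct good edges \textit{collide} if they are sent to the same pair of steps. Suppose that $uv$ and $u'v'$ can collide. Name the endpoints so that $\psi(u)=\psi(u')$ and $\psi(v)=\psi(v')$. There is only one way to do this, as $\psi(u)\ne\psi(v)$. Then $a(u)=a(u')$ and $a(v)=a(v')$. Also $u\ne u'$ and $v\neq v'$, since the neighbors of any vertex have distinct colors. Hence $u$ and $u'$ are at distance at least $5$, and
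\[
N(u)\cup N(v)\quad\text{is disjoint from}\quad N(u')\cup N(v').
\]

Let $o_1$ be the number of outer steps occupied both by a neighbor of $u$ and by a neighbor of $u'$. Define $o_2$ in the same way for $v$ and $v'$. Given all the $\xi_w$, the probability that some $\rho_{\psi(u),a(u),i}$ fits both $u$ and $u'$ is at most
\[
2^{a(u)}J\cdot2^{-2a(u)+o_1}=J\,2^{-a(u)+o_1}.
\]
The corresponding event for $v$ and $v'$ involves a different family of functions, so it is conditionally independent of this one. A collision also requires $\ell_u=\ell_{u'}$ and $\ell_v=\ell_{v'}$. Its probability is therefore at most
\[
J^2R^{-2}\,2^{-a(u)-a(v)}\,\EE\,2^{o_1+o_2}\le\frac{\EE\,2^{o_1+o_2}}{16\Delta^2n}.
\]

To bound the expectation, condition on $\xi_w$ for all $w\in (N(u)\cup N(v))\setminus S$. The at most $2\Delta$ vertices of $(N(u')\cup N(v'))\setminus S$ then contribute to $o_1+o_2$ independently. Each contributes at most $2$, and its contribution is nonzero with probability at most $2/(12\Delta)$. Thus
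\[
\EE\,2^{o_1+o_2}\le\Bigl(1+\frac1{2\Delta}\Bigr)^{2\Delta}<3 .
\]
Since $e(G)\le n\Delta/2$, a given good edge collides with some other good edge with probability less than $\frac1{10}$. By Markov's inequality we may fix the choices so that every vertex is sent to a step and at least half of the good edges are in no collision.

Partition $[0,1]$ into the steps, with measures proportional to their weights. Define a skew-symmetric $B$ as follows.
\begin{itemize}
\item From an inner step $(p,k,i,\ell)$ to an outer step, $B$ takes the value given by $\rho_{p,k,i}$.
\item For each good edge $u\to v$ in no collision, $B=1$ from the step of $u$ to the step of $v$.
\item On all remaining pairs of steps, $B=0$.
\end{itemize}

An edge inside $S$ that is not good never shares its pair of steps with a good edge, because the step of a vertex $v$ records $a(v)$. So under our assignment, every edge of $D$ has $1+B\ge1$. Every edge between $S$ and its complement has $1+B=2$, and so does every good edge in no collision. Consequently
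\[
\tau_D(B)\ge Z^{-n}\prod_{v\in S}2^{-a(v)}\cdot\prod_{v\in S}2^{a(v)}\cdot2^{\eps^2h_{1+\eps}(G)/256}.
\]
Taking logarithms completes the proof.
\end{proof}

\section{Typical orientations}\label{sec:typical}

For a uniformly random orientation $D$ and a fixed $B$, we have $\EE\,\tau_D(B)=1$. The difficulty is that $B$ may be chosen after $D$. We show that, below the threshold, $B$ can be replaced by a table with far fewer than $n$ entries, so that a union bound applies. For use in Section \ref{sec:local}, we allow the orientation to be biased.

\begin{definition}\label{def:biased}
Fix an even $g\ge4$. Suppose that $G$ contains $N\ge0$ two-edge paths and $N$ cycles of length $g$, all vertex-disjoint. We call these subgraphs \textit{gadgets}. An orientation of a path gadget is \textit{admissible} if it is a directed path. An orientation of a cycle gadget is \textit{admissible} if it differs from a directed cycle in $j\equiv g/2+1\pmod2$ edges.

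The \textit{biased orientation} of $G$ gives each gadget a uniformly random admissible orientation and each other edge a uniformly random direction, all independently.
\end{definition}

For both kinds of gadget, admissibility prescribes only the parity of the number of reversed edges. Encode the direction of each edge by a sign. Then
\begin{equation}\label{eq:meanzero}
\begin{gathered}
\text{the product of the signs over an edge set has mean zero}\\
\text{unless that set is a union of gadgets.}
\end{gathered}
\end{equation}
The densities of the gadgets in $B$ always sum to $-N\beta-N\kappa=-N\gamma$.

\begin{proposition}[Uniform first moment]\label{prop:global}
Fix $0<\eps<1$ and an even $g\ge4$, and let $n$ be sufficiently large. Let $G$ be an $n$-vertex graph with gadgets as above, such that $d(u)+d(v)\le(1-\eps)\log n$ for every edge $uv$. With probability at least $1-1/n$, the biased orientation $D$ satisfies
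\[
\tau_D(B)\le\exp\bigl(\tfrac12n^{1-\eps/6}-N\gamma(B)\bigr)\qquad\text{for every }B.
\]
\end{proposition}

\begin{proof}
Let $\eta=n^{-\eps/5}$. In this proof, $\widetilde O(\cdot)$ hides factors polynomial in $\log n$, with constants depending only on $\eps$ and $g$.

Color the graph obtained from $G$ by making each gadget a clique greedily, and then split each color class according to degree in $G$. This partitions $V(G)$ into independent sets $V_1,\dots,V_r$ with $r=O(\log^2n)$. Each gadget meets each $V_j$ at most once, and all vertices of $V_j$ have the same degree $d_j$. Put
\[
q_j=\lceil2^{d_j}\eta^{-2}\ln n\rceil .
\]
Let $\Omega_j=[q_j]\cup\{*\}$, with the measure $\nu_j$ that gives mass $1/q_j$ to each point of $[q_j]$ and mass $\eta$ to $*$.

A \textit{table} $M$ consists of a function $M_{ij}:\Omega_i\times\Omega_j\to\eta\mathbb Z\cap[-1,1]$ for each pair $(i,j)$ such that $G$ has an edge between $V_i$ and $V_j$. We require that $M_{ji}(y,x)=-M_{ij}(x,y)$, and that $M_{ij}$ vanishes when either argument is $*$. For each such pair,
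\[
q_iq_j\le4n^{1-\eps}\eta^{-4}\ln^2n=4\eta n\ln^2n .
\]
Hence the number of tables is $\exp(\widetilde O(\eta n))$.

Dropping the subscripts of $M$, define
\[
Z_D(M)=\int\prod_{(u,v)\in E(D)}\bigl(1+\eta+M(x_u,x_v)\bigr),\qquad
a_H(M)=\int\prod_{(u,v)\in E(H)}M(x_u,x_v).
\]
Here the variable $x_v$ of a vertex $v\in V_j$ is integrated against $\nu_j$, and $H$ is a gadget with an admissible orientation. The value $a_H(M)$ does not depend on which admissible orientation is used. Let $A(M)=\sum_Ha_H(M)$.

\smallskip
\textit{Step 1: all tables have small weight.} By \eqref{eq:meanzero}, the expectation $\EE Z_D(M)$ is a product of nonnegative factors. There is a factor $1+\eta$ for each vertex and each edge that belongs to no gadget. There is a factor $(1+\eta)^{v(H)+e(H)}+a_H(M)$ for each gadget $H$. Using $x\le\exp(x-1)$, we get
\[
\EE Z_D(M)\le\exp\bigl(A(M)+\widetilde O(\eta n)\bigr).
\]
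By Markov's inequality and a union bound, with probability at least $1-1/n$,
\begin{equation}\label{eq:tables}
Z_D(M)\le\exp\bigl(A(M)+\widetilde O(\eta n)\bigr)\qquad\text{for every table }M.
\end{equation}

\smallskip
\textit{Step 2: tables dominate kernels.} We claim that for every outcome $D$ and every $B$ there is a table $M$ with
\begin{equation}\label{eq:dominate}
\tau_D(B)\le\exp(O(\eta n))\,Z_D(M)\qquad\text{and}\qquad A(M)\le-N\gamma(B)+O(\eta n).
\end{equation}
Since $\widetilde O(\eta n)=o(n^{1-\eps/6})$, the proposition follows from \eqref{eq:tables} and \eqref{eq:dominate}.

Identify the points of $[q_1],\dots,[q_r]$ with independent uniform samples from $[0,1]$, and set $B(*,\cdot)=B(\cdot,*)=0$. Let $Y_j$ be the integral of $\prod_{(u,v)\in E(D)}(1+B(x_u,x_v))$ in which the vertices of $V_1,\dots,V_j$ use the measures $\nu_1,\dots,\nu_j$ and the other vertices use Lebesgue measure. Thus $Y_0=\tau_D(B)$.

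Condition on the first $j-1$ sets of samples. Since $V_j$ is independent,
\[
Y_{j-1}=\int P(x)\prod_{v\in V_j}\Bigl(\int_0^1f_{v,x}(y)\,dy\Bigr),\qquad
Y_j=\int P(x)\prod_{v\in V_j}\Bigl(\int f_{v,x}\,d\nu_j\Bigr).
\]
Here $x$ denotes the variables outside $V_j$, and $P(x)\ge0$ is the product over the edges that miss $V_j$. The function $f_{v,x}$ is the product over the edges at $v$. It takes values in $[0,2^{d_j}]$, and $f_{v,x}(*)=1$.

Fix $x$ and $v$, and let $\mu=\int_0^1f_{v,x}$. If $\mu>0$, the Chernoff bound shows that the sample mean of $f_{v,x}$ is less than $\mu-\eta(1+\mu)$ with probability at most
\[
\exp\Bigl(-\frac{q_j\eta^2(1+\mu)^2}{2^{d_j+1}\mu}\Bigr)\le\exp\bigl(-2q_j\eta^22^{-d_j}\bigr)\le n^{-2}.
\]
If $\mu=0$, this event is impossible. Outside this event, the mass at $*$ gives $\int f_{v,x}\,d\nu_j\ge(1-\eta)\mu$.

So the points $x$ for which some $v\in V_j$ fails carry, in expectation, at most a $1/n$ fraction of $Y_{j-1}$. With probability at least $1-2/n$ they carry at most half of it, and then $Y_j\ge\frac12(1-\eta)^{|V_j|}Y_{j-1}$. Hence with probability at least $1-2r/n$,
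\begin{equation}\label{eq:sampled}
Y_r\ge2^{-r}(1-\eta)^n\,\tau_D(B).
\end{equation}

The vertices of a gadget $H$ lie in distinct parts, so the density of $H$ in the sampled kernel has mean $t_H(B)$. Its variance is at most $g/\min_jq_j\le g\eta^2$, because two terms of the average are independent unless they share a sample. Therefore, with probability at least $\frac12$, the sampled densities of the gadgets sum to at most $-N\gamma+O(\eta n)$.

Fix samples for which both this bound and \eqref{eq:sampled} hold. Obtain $M$ by rounding the sampled values of $B$ toward zero, to multiples of $\eta$. Then $1+B\le1+\eta+M$, so $Y_r\le Z_D(M)$. Rounding changes the density of each gadget by at most $g\eta$. This proves \eqref{eq:dominate}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:heavy}]
Delete the $h_{1-\eps}(G)$ edges with $d(u)+d(v)>(1-\eps)\log n$. Orient the remaining graph by Proposition \ref{prop:global} with $N=0$. Then restore the deleted edges with arbitrary directions. Each of them multiplies the integrand of $\tau_D(B)$ by at most $2$.
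\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
In case (i) we have $h_{1-2\eps}(G)=0$, so Theorem \ref{thm:heavy} with $2\eps$ in place of $\eps$ gives the claim. In case (ii) we have $h_{1+\eps}(G)=e(G)=nd/2$. Since $d\ge\frac12\log n$, the error term $7n\log(d\log n)$ is $o(e(G))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quarter}]
We have
\[
n\ge\sum_{uv\in E(G)}\Bigl(\frac1{d(u)}+\frac1{d(v)}\Bigr)\ge\sum_{uv\in E(G)}\frac4{d(u)+d(v)} .
\]
So at most $(\frac14+\frac\eps2)n\log n$ edges have $d(u)+d(v)\le(1+2\eps)\log n$. Thus $h_{1+2\eps}(G)\ge\frac\eps2n\log n$, and Theorem \ref{thm:heavy} gives
\[
\exc(G)\ge\Bigl(\frac{\eps^3}{128}-\frac{7\eps^3}{2000}-o(1)\Bigr)n\log n>0. \qedhere
\]
\end{proof}

\section{Graphs with many short even cycles}\label{sec:local}

Proposition \ref{prop:global} proves \eqref{eq:tas} whenever $N\gamma$ exceeds the sampling error. For smaller $\gamma$ we need an estimate whose error is proportional to $\gamma$ itself.

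Throughout this section $G$ satisfies the hypotheses of Theorem \ref{thm:exact}. Choose an integer $K>g$ with
\[
\frac{K}{2\sqrt{2sK}+3}\ge g+1,
\]
and set
\[
c=\frac1{1000gK},\qquad \Delta=\lfloor c\log n\rfloor,\qquad \Lambda=8^{K\Delta}\le n^{3/(1000g)} .
\]
Thus $\Delta$ is an upper bound on the degrees of $G$, and $\Delta\to\infty$ with $n$. We assume that $n$ is large in terms of $g$ and $s$.

\begin{lemma}\label{lem:counting}
Call a subgraph of $G$ \textit{small} if it is connected, has at least one edge, and has matching number at most $K$.
\begin{itemize}
\item[(i)] Every matching of size $K$ in $G$ contains a matching of size $g+1$ that is induced in $G$.
\item[(ii)] A small subgraph has at most $4K\Delta$ vertices, and each vertex of $G$ lies in at most $\Lambda$ small subgraphs.
\item[(iii)] The small subgraphs fall into at most $\Lambda$ isomorphism classes.
\end{itemize}
\end{lemma}

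\begin{proof}
For (i), counting two-edge paths shows that any $2K$ vertices of $G$ induce a graph of average degree at most $\sqrt{2sK}+1$. Contracting the matching edges gives a graph on $K$ vertices of average degree at most $2\sqrt{2sK}+2$. By Tur\'an's theorem it has an independent set of size $g+1$.

A small subgraph $F$ has a vertex cover of size at most $2K$, so $v(F)\le2K(\Delta+1)\le4K\Delta$. Every path in $F$ has at most $2K$ edges. So if $F$ contains a given vertex, there are $\Delta^{O(K^2)}$ choices for the cover, and then at most $2^{2K\Delta}$ choices for the edges. This proves (ii).

Up to isomorphism, $F$ is determined by the graph induced on the cover, together with the number of other vertices having each possible neighborhood in the cover. This leaves $O_K\bigl((\Delta+1)^{4^K}\bigr)\le\Lambda$ possibilities, which proves (iii).
\end{proof}

\subsection{Expansion near the random tournament}

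Fix an orientation $D$ of $G$ and a kernel $B$ with
\begin{equation}\label{eq:theta}
\theta:=4^\Delta\lambda\le\frac1{32K\Delta^2}.
\end{equation}
For an edge $e=(u,v)$ of $D$, write $B_e=B(x_u,x_v)$. For disjoint edge sets $F$ and $H$, define
\[
I(F,H)=\int\prod_{e\in F}B_e\prod_{e\in H}(1+B_e),\qquad \tau(H)=I(\emptyset,H).
\]

\begin{lemma}\label{lem:ratio}
The following hold.
\begin{itemize}
\item[(i)] Suppose $F$ contains a matching of size $k$ that is induced in $G$, and let $H'$ consist of the edges of $H$ that miss this matching. Then $|I(F,H)|\le\theta^k\tau(H')$.
\item[(ii)] We have $\tau(H)>0$ for all $H$. If $H'\subseteq H$ and $|H\setminus H'|\le4K\Delta^2$, then
\[
\Bigl|\frac{\tau(H')}{\tau(H)}-1\Bigr|\le16K\Delta^2\theta\le\frac12 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), fix the variables of all vertices outside the matching. As the matching is induced, the factors that involve its vertices integrate to a product of $k$ expressions of the form $\iint f_1(x)B(x,y)f_2(y)$, with $|f_1|,|f_2|\le2^\Delta$. Each is at most $\theta$ in absolute value. The other factors have product at most $\prod_{e\in H'}(1+B_e)$ in absolute value. Integrating over the fixed variables proves (i).

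For (ii), we show by induction on $|H|$ that, for every edge $e\notin H$,
\begin{equation}\label{eq:onestep}
|\tau(H\cup\{e\})-\tau(H)|\le2\theta\,\tau(H).
\end{equation}
The left side equals $|I(\{e\},H)|$. By (i) this is at most $\theta\,\tau(H')$, where $H'$ is obtained from $H$ by deleting at most $2\Delta$ edges. By induction, $\tau(H)\ge(1-2\theta)^{2\Delta}\tau(H')\ge\frac12\tau(H')$, which gives \eqref{eq:onestep}.

Since $\tau(\emptyset)=1$, it follows that every $\tau(H)$ is positive. If $|H\setminus H'|=m\le4K\Delta^2$, then $\tau(H')/\tau(H)$ lies between $(1+2\theta)^{-m}$ and $(1-2\theta)^{-m}$. As $m\theta\le\frac18$, both of these are within $4m\theta$ of $1$.
\end{proof}

Let $\cF$ be the family of connected subgraphs of $G$ with at least one edge and matching number less than $K$. Each inherits an orientation from $D$.

\begin{proposition}[Linearization]\label{prop:local}
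If \eqref{eq:theta} holds, then
\[
\ln\tau_D(B)\le\sum_{F\in\cF}t_F(B)+n\Lambda^2\lambda\gamma .
\]
\end{proposition}

\begin{proof}
Order the edges of $G$, and let $H_e$ be the set of edges that precede $e$. Since $\ln(1+x)\le x$,
\begin{equation}\label{eq:telescope}
\ln\tau_D(B)\le\sum_e\frac{I(\{e\},H_e)}{\tau(H_e)} .
\end{equation}

Fix $e$. We expand $I(\{e\},H_e)$ by a branching procedure on pairs $(F,H)$, starting from $(\{e\},H_e)$.
\begin{itemize}
\item If $F$ has matching number $K$, stop and call the pair \textit{truncated}.
\item Otherwise, if no edge of $H$ meets $V(F)$, stop and call the pair \textit{complete}.
\item Otherwise, take the first edge $f\in H$ that meets $V(F)$, and branch according to
\[
I(F,H)=I(F,H\setminus\{f\})+I(F\cup\{f\},H\setminus\{f\}).
\]
\end{itemize}
Then $I(\{e\},H_e)$ is the sum of $I(F,H)$ over the final pairs.

In every final pair, $F$ is a small subgraph containing $e$. Different final pairs have different $F$, since they disagree on the edge at which their branches separate. So there are at most $\Lambda$ final pairs. In each of them, every edge of $H_e\setminus H$ meets $V(F)$, and at most $4K\Delta^2$ edges of $G$ meet $V(F)$.

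The graphs $F$ in complete pairs are exactly the members of $\cF$ whose last edge is $e$. Indeed, given such an $F$, follow the branch that adds $f$ precisely when $f\in F$. This branch is never truncated. Since $F$ is connected, it cannot stop before all of $F$ has been added.

For a complete pair we have $I(F,H)=t_F(B)\,\tau(H)$. By Lemmas \ref{lem:density} and \ref{lem:ratio}(ii),
\[
\Bigl|\frac{I(F,H)}{\tau(H_e)}-t_F(B)\Bigr|\le16K\Delta^24^\Delta\lambda\gamma .
\]
For a truncated pair, Lemmas \ref{lem:counting}(i) and \ref{lem:ratio} give
\[
\frac{|I(F,H)|}{\tau(H_e)}\le2\theta^{g+1}\le2\cdot4^{K\Delta}\lambda\gamma,
\]
where we used $\lambda^g\le\gamma$.

For large $n$, both errors are at most $(\Lambda/\Delta)\lambda\gamma$. We sum them over at most $\Lambda$ final pairs for each of at most $n\Delta$ edges. Substituting into \eqref{eq:telescope} proves the proposition.
\end{proof}

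\subsection{Combining the two regimes}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $N=\lceil n^{1-1/(9g)}\rceil$. A $g$-cycle shares a vertex with at most $g\Delta^{g-1}$ cycles of length $g$. By (b), we can therefore greedily find $2N$ vertex-disjoint $g$-cycles. Use $N$ of them as cycle gadgets, and take a path gadget inside each of the others. Let $D$ be the biased orientation.

All gadgets belong to $\cF$, and their densities sum to $-N\gamma$. Group the other members of $\cF$ by the isomorphism class of the underlying graph, and fix an oriented representative $T$ of each class. For $F$ in the class of $T$, fix an isomorphism of the underlying graphs. Let $\chi_F$ be $1$ or $-1$ according as an even or an odd number of edges of $F$ disagree with $T$. Then $t_F(B)=\chi_Ft_T(B)$ for every $B$. Let $S_T$ be the sum of $\chi_F$ over the class. By Lemma \ref{lem:density},
\begin{equation}\label{eq:linear}
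\sum_{F\in\cF}t_F(B)\le\Bigl(-N+\sum_T|S_T|\Bigr)\gamma\qquad\text{for every }B.
\end{equation}

Suppose $F,F'\in\cF$ are vertex-disjoint and are not gadgets. Then $F\cup F'$ is not a union of gadgets, so $\EE[\chi_F\chi_{F'}]=0$ by \eqref{eq:meanzero}. Lemma \ref{lem:counting}(ii) now gives
\[
\sum_T\EE S_T^2\le n\Lambda\cdot4K\Delta\Lambda .
\]
By Lemma \ref{lem:counting}(iii) and Cauchy--Schwarz,
\[
\EE\sum_T|S_T|\le\sqrt{4K\Delta\Lambda^3n}=o(N).
\]
Hence $\sum_T|S_T|\le N/4$ with probability $1-o(1)$.

Since $2\Delta\le0.01\log n$, Proposition \ref{prop:global} applies with $\eps=0.99$. Fix an orientation $D$ that satisfies its conclusion and also has $\sum_T|S_T|\le N/4$. We claim that
\begin{equation}\label{eq:final}
\tau_D(B)\le\exp(-N\gamma/2)\qquad\text{for every }B.
\end{equation}

If $\gamma\ge n^{-1/8}$, then $N\gamma\ge n^{1-1/36-1/8}\ge n^{1-0.99/6}$. In this case \eqref{eq:final} follows from Proposition \ref{prop:global}.

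If $\gamma<n^{-1/8}$, then $\lambda\le n^{-1/(8g)}$. So \eqref{eq:theta} holds, and
\[
n\Lambda^2\lambda\le n^{1+6/(1000g)-1/(8g)}\le N/4 .
\]
Proposition \ref{prop:local} and \eqref{eq:linear} now give $\ln\tau_D(B)\le(-N+N/4+N/4)\gamma$, which is \eqref{eq:final}.

Thus $D$ is TAS. Equality in \eqref{eq:tas} forces $\gamma=0$, that is, $W=\frac12$ almost everywhere.
\end{proof}

\end{document}
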